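\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\bQ}{\overline Q}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[Low Mach number and vanishing viscosity with no-slip walls]{Uniform regularity for the compressible Navier--Stokes system with low Mach number and vanishing viscosity in bounded domains with no-slip walls}
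\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the barotropic Navier--Stokes system with isotropic viscosity and the no-slip condition in an arbitrary bounded analytic domain of $\mathbb R^3$. We prove that the flow driven from rest by a large analytic force, which may oscillate at acoustic frequencies, exists and stays bounded up to a time that depends neither on the Mach number $\ep$ nor on the viscosity $\nu$. For the unforced system, we approximate a dense class of large ill-prepared states by initial data with a uniform lifespan, for Reynolds numbers up to $e^{c/\ep}$. As $\ep,\nu\to0$, the solenoidal part of these flows converges to the incompressible Euler solution. The sound which slips along the wall is undamped, damped at a finite rate, or absorbed instantly, according to the limit of $\nu/\ep$. The uniform bounds come from a single resolvent estimate and use no boundary layer expansion.
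\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\mathbb R^3$ be a bounded domain with real analytic boundary. This paper deals with the scaled system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\nu\cL u+\ep^{-2}\na P(\rho)=0,\\
&u|_{\p\Om}=0 .
\end{aligned}\right.
\end{equation}
Here $\cL u=-\mu\curl\curl u+\mu'\na\dv u$ with fixed $\mu,\mu'>0$. The pressure $P$ is analytic near $\rho=1$ and $P'(1)=1$. The parameters $\ep,\nu\in(0,1]$ are the Mach number and the inverse of the Reynolds number.

We ask whether solutions of size one exist on a time interval independent of both parameters, and what they converge to. Formally $\rho\to1$, and the solenoidal part of $u$ tends to a solution of
\begin{equation}\label{Euler}
\p_tv+v\cdot\na v+\na\pi=0,\qquad \dv v=0,\qquad v\cdot n|_{\p\Om}=0 .
\end{equation}
We are interested in \emph{ill-prepared} flows, for which $\dv u$ and $\na\rho/\ep$ are of size one. Such flows carry acoustic waves of frequency $1/\ep$, which cannot leave $\Om$.

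Without boundaries, the low Mach number limit goes back to Klainerman--Majda \cite{KM}. Schochet \cite{Sch} treated trapped waves by filtering, and the joint limit $\ep,\nu\to0$ was studied by Masmoudi \cite{Mas} and Alazard \cite{Ala}. In bounded domains with the Navier slip condition, Masmoudi, Rousset and Sun \cite{MRS} obtained conormal estimates uniform in $\ep$ for ill-prepared data. Sun \cite{Sun} made them uniform in the viscosity as well. In both works the boundary layers are weak and $\na u$ stays bounded.

With the no-slip condition the layers have amplitude one. For fixed $\nu$, Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} showed, for weak solutions, that an oscillating layer damps the acoustic waves. The inviscid limit, on the other hand, involves a Prandtl layer, which can be unstable \cite{Gre}. For incompressible fluids it is known under analyticity assumptions, in a half-space \cite{SC,KVW} and in bounded planar domains \cite{BNNT}. For compressible fluids at fixed Mach number, Wang, Wang and Zhang \cite{WWZ} treated analytic data in the half-plane.

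The closest result to ours is due to Masmoudi, Sun, Wang and Zhang \cite{MSWZ}. They consider ill-prepared Sobolev data in a flat periodic strip satisfying a small divisor condition. The vertical viscosity is $\ep^a$ with $0<a<3$, while the \emph{horizontal viscosity is fixed}, so that the limit system is still dissipative. To our knowledge, no uniform existence result is available for \eqref{CNS}, where the whole viscosity vanishes. Both \cite{MSWZ} and \cite{WWZ} point out an obstacle: a natural analytic framework involves all time derivatives, hence infinitely many compatibility conditions, and data satisfying them are hard to find.

We work in such a framework, in a general analytic domain, and we construct the data. Throughout,
\[
\ka=\ep\nu,\qquad \beta=\sqrt{\nu/\ep}.
\]
The Prandtl layer has width $\sqrt\nu$, the acoustic layer has width $\sqrt\ka$, and $\beta$ is the rate at which the latter absorbs sound.

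\subsection{Conormal Sobolev spaces and notations}
Let $d$ solve $-\Delta d=1$ in $\Om$ with $d|_{\p\Om}=0$. It is analytic on $\overline\Om$, positive in $\Om$, and $\na d\neq0$ on $\p\Om$. We set
\[
Z_0=\ep\p_t,\qquad Z_i=d\,\p_i,\qquad Z_{3+i}=(e_i\times\na d)\cdot\na,\qquad i=1,2,3 .
\]
The fields $Z_1,\dots,Z_6$ generate all smooth fields tangent to $\p\Om$, by \eqref{span} below. We write $Z$ for any of these six, and $Z^I$ for a product of $|I|$ fields among $Z_0,\dots,Z_6$. The space $H^k_{co}$ consists of the functions having $k$ derivatives $Z$ in $L^2(\Om)$. The norms of $L^2$, $L^\infty$ and $H^{-1}$ are denoted by $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_{-1}$. The Leray projector is $\mathbb P$. Implicit constants never depend on $\ep$ or $\nu$.

As in \cite{MRS}, put $\si=(P(\rho)-P(1))/\ep$, so that $\rho=g_2(\ep\si)$ with $g_2$ analytic. Let $g_1=g_2'/g_2$, $A_0=\operatorname{diag}(g_1,g_2,g_2,g_2)$ and $A_1(s)=(A_0(s)-\mathrm{Id})/s$. For $U=(\si,u)$ let $LU=(\dv u,\na\si)$. With a source $G=(G_0,G')$, the system reads
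\begin{equation}\label{NS}
A_0(\ep\si)(\p_tU+u\cdot\na U)+\ep^{-1}LU-\nu(0,\cL u)=G,\qquad u|_{\p\Om}=0 .
\end{equation}
Here $G'$ is a body force and $G_0$ a mass source, and \eqref{CNS} is the case $G=0$.

The operator $L$ is skew-adjoint in $L^2$ on the domain $D(L)=\{U:\ LU\in L^2,\ u\cdot n=0\}$. Let $H_\om=\ker(L+i\om)$, with orthogonal projector $\Pi_\om$. The space $H_0$ consists of constants $\si$ and solenoidal tangent fields $u$. For $\om\ne0$, $H_\om$ consists of the vectors $\Psi_\vp=(\vp,i\na\vp/\om)$, where $\vp$ belongs to the Neumann eigenspace $\mathcal V_\om=\{-\Delta\vp=\om^2\vp,\ \p_n\vp=0\}$. These spaces span $L^2$.

Define a nonnegative symmetric operator $\mathsf K$ on $\mathcal V_\om$, and the damping operator $\cB$, by
\[
\int_\Om(\mathsf K\vp)\psi=\om^{-2}\int_{\p\Om}\na\vp\cdot\na\psi\quad(\psi\in\mathcal V_\om),\qquad
\cB\Psi_\vp=\tfrac12\sqrt{i\mu\om}\;\Psi_{\mathsf K\vp},\qquad \cB|_{H_0}=0 .
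\]
The square root has positive real part. This is the damping coefficient found in \cite{DGLM}. Finally, the quadratic term and its average are
\[
Q(U)=u\cdot\na U-\si A_1(0)LU,\qquad \bQ(W)=\lim_{S\to\infty}\frac1S\int_0^Se^{\tau L}Q(e^{-\tau L}W)\,d\tau .
\]

\subsection{Main results and strategy of the proof}
The first result concerns a fluid which is at rest in the remote past. It needs no compatibility condition and no relation between $\ep$ and $\nu$. Let $\|\cdot\|_{\mathcal A_r}$ be the supremum norm for holomorphic functions on the complex $r$-neighbourhood of $\overline\Om$.

\begin{thm}[Uniform estimates]\label{thm1}
Let $r,M>0$. There are $\La_0,C$, and for each $\La\ge\La_0$ a number $\ep_0>0$, with the following property. Let $\ep\in(0,\ep_0]$, $\nu\in(0,1]$, and let $G$ be a real source such that
\begin{equation}\label{hypG}
G(t,x)=\int_{\mathbb R}e^{(\La+i\tau)t}\widehat G(\tau,x)\,d\tau,\qquad \int_{\mathbb R}e^{r\ep|\tau|}\|\widehat G(\tau)\|_{\mathcal A_r}\,d\tau\le M\La .
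\end{equation}
Then \eqref{NS} has a unique solution on $(-\infty,1/\La]$ satisfying
\begin{equation}\label{bd1}
\|(U,\na\si,\dv u)(t)\|_\infty+\sqrt\ka\,\|\na u(t)\|_\infty+\ka\|\na^2u(t)\|_\infty\le Ce^{\La t}.
\end{equation}
Moreover, for every $I$,
\begin{equation}\label{bd2}
\|Z^IU(t)\|_\infty\le C^{|I|+1}|I|!\,e^{\La t}.
\end{equation}
\end{thm}

\begin{rmk}
There is no smallness assumption, since a force of size $M\La$ acts during a time $1/\La$. An example is $G=\big(0,\La e^{-\La^2t^2}\cos(\om t/\ep)f(x)\big)$, with any analytic field $f$ and any $\om\in\mathbb R$. In particular $\om$ may be zero or a resonant frequency of $\Om$. One may also fix $\ep$ and let $\nu\to0$.
\end{rmk}

We turn to the unforced problem. Call a real $U_0=(\si_0,u_0)$ \emph{admissible} if it is analytic on $\overline\Om$ and belongs to the sum of finitely many spaces $H_\om$. Thus $U_0$ is any analytic incompressible flow plus finitely many acoustic modes. It can be large, and $u_0$ can slip along the wall. Admissible states are dense in $L^2$.

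\begin{thm}[Cauchy problem]\label{thm2}
Let $U_0$ be admissible. There are $T,c,C>0$, and data $U_0^{\ep,\nu}\in W^{1,\infty}\times(W^{2,\infty}\cap H^1_0)$ defined for
\[
0<\ep\le c,\qquad e^{-c/\ep}\le\nu\le1,
\]
such that the following holds.
\begin{enumerate}
\item $U_0^{\ep,\nu}\to U_0$ in $L^2(\Om)$ as $\ep+\nu+\ep\log(1/\nu)\to0$.
\item Consider any datum at distance at most $\exp(-\ka^{-13})$ from $U_0^{\ep,\nu}$ in $W^{1,6}\times(W^{2,6}\cap H^1_0)$. Then \eqref{CNS} has a unique strong solution on $[0,T]$ with this datum, and
\[
\|(\si,u,\dv u)(t)\|_\infty+\|(d+\sqrt\ka)\na u(t)\|_\infty\le C,\qquad 0\le t\le T .
\]
\end{enumerate}
\end{thm}

For $\chi\in[0,\infty)$ let $\cP=\mathrm{Id}$ and $\cB_\chi=\sqrt\chi\,\cB$. For $\chi=\infty$ let $\cP$ be the orthogonal projector onto $\ker\cB$, and let $\cB_\chi=0$.

\begin{thm}[Convergence]\label{thm3}
Consider the solutions of Theorem \ref{thm2} along a sequence such that $\ep+\nu+\ep\log(1/\nu)\to0$ and $\nu/\ep\to\chi\in[0,\infty]$.
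\begin{enumerate}
\item For every $\chi$, $\mathbb Pu\to v$ in $C([0,T];L^2)$, where $v$ is the classical solution of \eqref{Euler} with datum $\mathbb Pu_0$.
\item $\cP e^{tL/\ep}U\to W$ in $C([0,T];L^2)$, where $W$ is the unique smooth solution of
\begin{equation}\label{avg}
\p_tW+\cB_\chi W+\cP\bQ(W)=0,\qquad W(0)=\cP U_0 .
\end{equation}
\item If $\chi=\infty$, then $(\mathrm{Id}-\cP)U\to0$ in $C([t',T];L^2)$ for all $t'>0$. Hence $u\to v$ strongly, unless $\Om$ has a nonconstant Neumann eigenfunction whose gradient vanishes on $\p\Om$.
\end{enumerate}
\end{thm}

In (2), smooth means that $\Pi_0W$ is Lipschitz and $W$ is bounded in every $D(L^k)$. The corresponding statement for forced flows is Proposition \ref{limit}.

\begin{rmk}
Theorem \ref{thm2} is about the data that we construct and a very small neighbourhood of them. Since $u_0$ slips, some correction of $U_0$ is necessary, but we do \emph{not} treat arbitrary corrections. Heuristically, an incompatibility at $t=0$ emits a non-analytic wave front. It hits the wall again after a time $O(\ep)$ and may excite the instabilities of the Prandtl layer.
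\end{rmk}

\begin{rmk}
Let $\chi<\infty$. We shall see that $\langle\bQ(W),W\rangle=0$. The energy identity for \eqref{CNS} then gives
\[
\nu\int_0^T\big(\mu\|\curl u\|^2+\mu'\|\dv u\|^2\big)\,dt\longrightarrow\sqrt\chi\int_0^T\re\langle\cB W,W\rangle\,dt .
\]
The limit is positive if $\chi>0$ and $\cB U_0\neq0$. Since $|\na u|\les1/d$, this dissipation concentrates in a layer of width $O(\nu)$. Thus Kato's condition \cite{Kato,Sue} fails, although $\mathbb Pu$ converges to the Euler flow.
\end{rmk}

There are two main difficulties. Conormal fields do not commute with $L/\ep$, and the $L^\infty$ norm must be controlled across two layers of unrelated widths. We follow an idea of \cite{MRS}, which is to recover the spatial regularity of the sound from its regularity in $t/\ep$. Here this has to be done to infinite order and without any loss.

\smallskip
\noindent\textbf{Step 1: energy norm.} After a Laplace transform in time, we deform $\Om$ by complex flows of the fields $Z$. This device is related to complex scaling \cite{AC} and to the parameter trick \cite{EPS}. A complex normal variable is also used in \cite{WWZ}. For the deformed system we show that $\si$ and $u$ control each other, and that a conormal derivative costs as much as $\ep\p_t$.

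\noindent\textbf{Step 2: $L^\infty$ norms.} We may lose finitely many derivatives in the terms already controlled by Step 1. The $L^\infty$ bound then reduces to an ordinary differential equation in the normal variable.

\noindent\textbf{Step 3: nonlinear problem.} We expand the solution in powers of the source, and measure the term of order $k$ on the line $\re\la=k\La$. There the resolvent gains a factor $1/k$. In Nagumo's norms \cite{Wal}, this pays for the derivative lost in the nonlinearity.

\noindent\textbf{Step 4: initial data.} We design a force which steers the fluid to $U_0$. A force which is analytic in time cannot be switched off. However, it can decay like $\exp(-e^{t/\ep})$, and it then becomes negligible after a time $O(\ep\log(1/\ka))$.

\smallskip
\noindent\textbf{Organization of the paper.} Section 2 states the resolvent estimate, which is proved in Sections 3 and 4. Theorem \ref{thm1} is proved in Section 5. Section 6 studies the limit, and Section 7 proves Theorems \ref{thm2} and \ref{thm3}. The appendix collects the standard tools and proves the product estimates.

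\section{Uniform estimates}

For small $\theta\in\mathbb C^6$, say $|\theta|<\theta_0$, let $\Phi_\theta$ be the time-one flow of $\sum_j\theta_jZ_j$. It is holomorphic in $\theta$ and analytic in $x\in\overline\Om$. For real $\theta$ it is a diffeomorphism of $\overline\Om$, and we set $f_\theta=f\circ\Phi_\theta$. For complex $\theta$, $f_\theta$ denotes the $L^2$-valued holomorphic extension, when it exists.

We have $\p_{\theta_j}\Phi_\theta=D\Phi_\theta\,Y_j(\theta)$, where $Y_j(\theta)$ is tangent to $\p\Om$ and $Y_j(0)=Z_j$. By \eqref{span}, $Y_j(\theta)=Z_j+\sum_kc_{jk}Z_k$ with smooth coefficients $c_{jk}=O(|\theta|)$. This relation can be inverted if $\theta_0$ is small. Hence
\begin{equation}\label{equiv}
\p_{\theta_j}f_\theta=Y_j(\theta)f_\theta,\qquad \sum_{|\alpha|\le k}\|\p_\theta^\alpha f_\theta\|\approx\|f_\theta\|_{H^k_{co}} .
\end{equation}

Fix $m=6$. For $z\in\mathbb C$ let $\jz=1+|z|$ and
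\begin{gather*}
|f|_z=\sum_{k\le m}\jz^{m-k}\|f\|_{H^k_{co}}+\|f\|_\infty+\ka\|\na f\|_\infty,\\
[f]_{r,z}=\sup_{K|\theta|<r}e^{(r-K|\theta|)|z|}\,|f_\theta|_z .
\end{gather*}
Here $0<r\le r_0$, with $r_0\le\min(\theta_0,1)$ small. The constant $K\ge1$ is chosen in Section 3. The next lemma is proved in the appendix.

\begin{lem}\label{alg}
Let $0<r'<r\le r_0$, and let $b(u)=u\cdot\na d/d$ for $u$ vanishing on $\p\Om$. Then
\begin{align}
[fg]_{r,z+z'}&\les[f]_{r,z}[g]_{r,z'},\label{prod}\\
\jz[f]_{r',z}+[Zf]_{r',z}&\les(r-r')^{-1}[f]_{r,z},\label{cauchy}\\
[b(u)]_{r,z}&\les[(u,Zu,\dv u)]_{r,z}.\label{hardy}
\end{align}
\end{lem}

For $\re\la>0$, let $U=R(\la)F$ be the solution of
\[
\la U+\ep^{-1}LU-\nu(0,\cL u)=F,\qquad u\in H^1_0 .
\]
It exists by the Lax--Milgram lemma, after eliminating $\si$. The energy identity gives $\|U\|\le\|F\|/\re\la$. The main estimate of the paper says that the same bound holds in the norms above.

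\begin{prop}\label{res}
Let $\ep,\nu\in(0,1]$, $\re\la\ge1$, $z=\ep\la$ and $0<r\le r_0$. Then
\[
[R(\la)F]_{r,z}\les\frac{[F]_{r,z}}{|\la|}+e^{r|z|}\jz^m\|R(\la)F\|\les\frac{[F]_{r,z}}{\re\la}.
\]
\end{prop}

The second inequality follows from the energy identity. The first is proved in the next two sections.

\section{Uniform estimates: energy norm}

\subsection{The deformed system}
Let $M_\theta=D\Phi_\theta$, $J=\det M_\theta$ and $E=M_\theta^{t}M_\theta/J$. We pull back scalars by composition, and vector fields by $u\mapsto JM_\theta^{-1}(u\circ\Phi_\theta)$. In this section and the next, $U=(\si,u)$ and $\widetilde F=(g,f)$ denote the pull-backs of $R(\la)F$ and $F/\la$. For real $\theta$, the change of variables gives
\begin{equation}\label{def}
\begin{aligned}
&zJ(\si-g)+\dv u=0,\\
&zE(u-f)+\na\si+\ka\cM u=0,\qquad u\in H^1_0,
\end{aligned}
\end{equation}
where
\[
\cM u=\mu E\curl\big(E\curl(Eu)\big)-\mu'\na(J^{-1}\dv u).
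\]
The coefficients are holomorphic in $\theta$. The functions $J-1$ and $E-\mathrm{Id}$ are $O(|\theta|)$ together with their $x$-derivatives. We shall decrease $\theta_0$ finitely many times, independently of all parameters.

Consider \eqref{def} for complex $\theta$ with $K|\theta|<r$. Eliminating $\si$ leads to the operator
\[
\mathcal T(\theta)=zE+\big(\ka\cM-z^{-1}\na J^{-1}\dv\big):H^1_0\to H^{-1}.
\]
The bracket is an isomorphism by the Lax--Milgram lemma, because $|\arg z|<\pi/2$ and $\theta$ is small. The term $zE$ is compact, and $\mathcal T(0)$ is invertible. By the analytic Fredholm theorem, $\mathcal T(\theta)$ is invertible on the complement $\cO$ of a proper analytic subset of the ball. The set $\cO$ is open, dense and connected, and it contains $0$.

On $\cO$, the solution of \eqref{def} is holomorphic with values in $L^2\times H^1_0$. The relation \eqref{equiv} holds for it near $0$, up to zero-order terms due to the matrix in the pull-back. It therefore holds on all of $\cO$. For $\theta\in\cO$ set
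\[
\|\phi\|_k=\sum_{|\alpha|\le k}\|\p_\theta^\alpha\phi\|,\qquad D_k=\sum_{|\alpha|\le k}\|\na\p_\theta^\alpha u\|,\qquad \delta=(\ka/|z|)^{1/2}=(\nu/|\la|)^{1/2}\le1 .
\]
These quantities are finite. For $\si$, $u$ and $\widetilde F$, the norm $\|\cdot\|_k$ is equivalent to that of $H^k_{co}$. Also $D_k\approx\|\na u\|_{H^k_{co}}$, by Poincar\'e's inequality.

\subsection{Conormal estimates}

\begin{lem}\label{equi}
For $\theta\in\cO$ and $0\le k\le m$,
\begin{equation}\label{eqp}
\|U\|_k+\delta D_k\les\min(\|\si\|_k,\|u\|_k)+\|\widetilde F\|_k .
\end{equation}
\end{lem}

\begin{proof}
Add a source $\ka h_0\in H^{-1}$ to the second equation of \eqref{def}. Take the scalar product with $u$ and use the first equation. This gives
\[
\big|z\langle Eu,u\rangle+\bar z\langle\si,J\si\rangle+\ka\langle\cM u,u\rangle\big|\les|z|\,\|\widetilde F\|\|U\|+\ka\|h_0\|_{-1}\|\na u\| .
\]
Up to complex factors $1+O(|\theta|)$, the three scalar products are $\|u\|^2$, $\|\si\|^2$ and $\mu\|\curl u\|^2+\mu'\|\dv u\|^2\approx\|\na u\|^2$. Since $|\arg z|<\pi/2$, the sum of the third term and \emph{either one} of the first two is comparable to the sum of their moduli. Move the remaining term to the right and divide by $|z|$. We obtain
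\[
\|U\|+\delta\|\na u\|\les\min(\|\si\|,\|u\|)+\|\widetilde F\|+\delta\|h_0\|_{-1}.
\]
Now apply $\p_\theta^\alpha$ to \eqref{def}, with $|\alpha|=k$. It commutes with $\na$ and $\dv$. So $\p_\theta^\alpha U$ solves a system of the same form. The new $\widetilde F$ has norm $\les\|\widetilde F\|_k+\|U\|_{k-1}$, and $\|h_0\|_{-1}\les D_{k-1}$. The lemma follows by induction on $k$.
\end{proof}

\begin{lem}\label{gain}
For $\theta\in\cO$ and $1\le k\le m$,
\[
\|U\|_k+\delta D_k\les\jz\big(\|U\|_{k-1}+\|\widetilde F\|_{k-1}\big)+\|\widetilde F\|_k .
\]
\end{lem}

\begin{proof}
Each $\p_{\theta_j}$ acts as a first-order operator in $x$. Thus $\|\p_\theta^\alpha\phi\|_{-1}\les\|\phi\|_{k-1}$ for $|\alpha|\le k$ and $\phi=\si,u,f$. The Ne\v cas inequality \eqref{necas} and the second equation of \eqref{def} give
\[
\|\si\|_k\les|z|\,\|u-f\|_{k-1}+\ka D_k+\|\si\|_{k-1}.
\]
We have $\ka D_k=(\ka|z|)^{1/2}\delta D_k$. If $\ka|z|\le c_0$ with $c_0$ small, we insert this bound in \eqref{eqp} and absorb that term.

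If $\ka|z|>c_0$, then $\delta^{-1}=|z|(\ka|z|)^{-1/2}\les|z|$. By \eqref{eqp} at order $k-1$,
\[
\|u\|_k\les D_{k-1}\les|z|\big(\|U\|_{k-1}+\|\widetilde F\|_{k-1}\big).
\]
We conclude by \eqref{eqp} at order $k$.
\end{proof}

The two lemmas give
\begin{equation}\label{calE}
\sum_{k\le m}\jz^{m-k}\big(\|(U,\widetilde F)\|_{H^k_{co}}+\delta\|\na u\|_{H^k_{co}}\big)\les\cE(\theta):=\jz^m\|U\|+|\widetilde F|_z .
\end{equation}

\subsection{Dependence on the deformation}
Each complex line through $0$ meets the complement of $\cO$ in a discrete set. So the segment $[0,\theta]$ lies in $\cO$ for a dense set of $\theta$. Parametrize such a segment by arclength $s$. Lemma \ref{gain} with $k=1$ gives
\[
\frac{d}{ds}\big(\jz^m\|U\|\big)\le C_1\jz\big(\jz^m\|U\|+|\widetilde F|_z\big),
\]
where $C_1$ does not depend on $K$. We choose $K=C_1+1$.

At the point $s$ we have $|\widetilde F|_z\les|\la|^{-1}[F]_{r,z}\,e^{-(r-Ks)|z|}$. Gr\"onwall's lemma then yields
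\[
e^{(r-K|\theta|)|z|}\cE(\theta)\les e^{r|z|}\jz^m\|R(\la)F\|+\frac{[F]_{r,z}}{|\la|}\Big(1+\int_0^{|\theta|}\jz e^{-|z|(|\theta|-s)}ds\Big).
\]
The last integral is bounded uniformly in $z$. Hence
\begin{equation}\label{Ebd}
e^{(r-K|\theta|)|z|}\cE(\theta)\les e^{r|z|}\jz^m\|R(\la)F\|+|\la|^{-1}[F]_{r,z}.
\end{equation}
By density this holds on $\cO$. By Riemann's removable singularity theorem, $U$ extends holomorphically to the whole ball $K|\theta|<r$.

\section{Uniform estimates: $L^\infty$ norms}

\begin{lem}\label{Linf}
For $\theta\in\cO$ we have $\|U\|_\infty+\ka\|\na U\|_\infty\les\cE$.
\end{lem}

Together with \eqref{calE} and \eqref{Ebd}, this gives the estimate of Proposition \ref{res} for $\theta\in\cO$. It extends to all $\theta$ by lower semicontinuity, which completes the proof of the proposition.

\begin{proof}
Write $\phi=O_k$ when $\jz\|\phi\|_{H^k_{co}}\les\cE$. By \eqref{calE}, the functions $U$, $\widetilde F$ and $\delta\na u$ are $O_5$. By \eqref{def}, $\dv u=O_4$. By \eqref{emb}, if $\phi$ and $\na\phi$ are $O_2$, then $\jz\|\phi\|_\infty\les\cE$. Set
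\[
h=J^{-1}\dv u,\qquad w=Eu,\qquad \zeta=E\curl w,\qquad q=(\si-\ka\mu'h)/z .
\]
The second equation of \eqref{def} becomes
\begin{equation}\label{eqq}
E(u-f)+\na q+\mu\frac\ka z\,E\curl\zeta=0,\qquad |\ka/z|=\delta^2 .
\end{equation}

\emph{The pressure.} Let $\bar q$ be the mean of $q$. By \eqref{eqq}, the conormal derivatives of $\na q$ up to order $5$ are bounded in $H^{-1}$ by $C\cE/\jz$. Applying \eqref{necas} successively to the conormal derivatives of $q-\bar q$, we get $q-\bar q=O_5$. In particular $Zq=O_4$.

Take the scalar product of \eqref{eqq} with $E^{-1}\na d$. Since $\na d\cdot\curl\zeta=\sum_iZ_{3+i}\zeta_i$, we find
\begin{equation}\label{normq}
E^{-1}\na d\cdot\na q=-\na d\cdot(u-f)-\mu\frac\ka z\sum_{i=1}^3Z_{3+i}\zeta_i .
\end{equation}
The field $E^{-1}\na d$ is transversal to $\p\Om$, so $\na q=O_4$. Then \eqref{eqq} gives $\delta^2\curl\zeta=O_4$. Since $\dv(E^{-1}\zeta)=0$, \eqref{dc} gives $\delta^2\na\zeta=O_4$. Also $\na(u\cdot\na d)=O_4$, by \eqref{dn}. The embedding now yields
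\begin{equation}\label{good}
\jz\,\|(Zq,\ \delta^2\zeta,\ \delta^2Z\zeta,\ u\cdot\na d)\|_\infty\les\cE .
\end{equation}
Returning to \eqref{normq} and using $\|f\|_\infty\le\cE$, we obtain $\|\na q\|_\infty\les\cE$.

\emph{The velocity.} Away from $\p\Om$, the bound on $u$ follows from the Sobolev embedding. Near $\p\Om$ use coordinates $(y,s)$, where $y\in\p\Om$ and $s$ is the distance to $\p\Om$. Let $Y$ be one of the fields $e_i\times\na d$, multiplied by a cut-off equal to $1$ near $\p\Om$. Put $\phi=Y\cdot w$.

The pull-back of the identity $\curl\curl=-\Delta+\na\dv$ reads
\[
E\curl(E\curl w)=-a^{ik}\p_i\p_kw+\na(a^{ik}\p_iw_k)+\text{terms of order}\le1,
\]
where $(a^{ik})=(M_\theta^tM_\theta)^{-1}$. Since $Y\cdot\na$ is conormal, \eqref{eqq} implies
\[
\phi-\mu\frac\ka z\,a\,\p_s^2\phi=Y\cdot(Ef-\na q)+\delta^2\mathcal R,\qquad \phi|_{s=0}=0 .
\]
Here $a=1+O(|\theta|)$, and $\mathcal R$ is a linear combination of $w$, $\na w$ and $Z\na w$. Thus $\delta\mathcal R=O_4$, and in particular $\sup_y\|\delta\mathcal R\|_{L^2_s}\les\cE$.

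Divide the equation by $a$ and move $(a^{-1}-1)\phi$ to the right. Since $\re z>0$, the Dirichlet Green function of $1-\mu(\ka/z)\p_s^2$ on the half-line is bounded by $C\delta^{-1}e^{-c|s-s'|/\delta}$. It maps $L^\infty$ to $L^\infty$ with norm $O(1)$, and $L^2$ to $L^\infty$ with norm $O(\delta^{-1/2})$. Therefore
\[
\|\phi\|_\infty\les|\theta|\,\|\phi\|_\infty+\|(f,\na q)\|_\infty+\delta^{1/2}\cE .
\]
The left side is finite by \eqref{emb}, so $\|\phi\|_\infty\les\cE$. These components and $u\cdot\na d$ determine $u$ near $\p\Om$. Hence $\|u\|_\infty\les\cE$.

\emph{The density and the gradients.} The functions $zq=\si-\ka\mu'h$ and $z\na q$ are bounded by $C\cE$ in $H^2_{co}$. So $\|zq\|_\infty\les\cE$. The first equation of \eqref{def} gives
\[
\si=\frac{zq+\ka\mu'z\,g}{1+\ka\mu'z},\qquad |1+\ka\mu'z|\ge\max(1,\ka\mu'|z|).
\]
It follows that $\|\si\|_\infty\les\cE$, and that $\ka\|\na\si\|_\infty\les\|\na q\|_\infty+\ka\|\na g\|_\infty\les\cE$.

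Finally, $\ka h=(\si-zq)/\mu'$ is bounded by $C\cE$. Since $\ka=|z|\delta^2$, the same holds for $\ka\zeta$ by \eqref{good}, and for $\ka Zu$ by \eqref{emb}. Then \eqref{dc}, applied to $w$, gives $\ka\|\na u\|_\infty\les\cE$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix $\La\ge1$. For $k\ge1$ and $f(t)=\int e^{(k\La+i\tau)t}\widehat f(\tau)\,d\tau$, set
\[
\|f\|_{k,r}=\int_{\mathbb R}[\widehat f(\tau)]_{r,\,\ep(k\La+i\tau)}\,d\tau .
\]
Then $\|f(t)\|_\infty+\ka\|\na f(t)\|_\infty\le e^{k\La t}\|f\|_{k,r}$. By \eqref{prod},
\begin{equation}\label{prodk}
\|fg\|_{k+l,r}\les\|f\|_{k,r}\|g\|_{l,r}.
\end{equation}
We write $Rf$ for the function obtained by applying $R(k\La+i\tau)$ to $\widehat f(\tau)$. We also set
\[
V=\big(U,\ \ep\p_tU,\ ZU,\ \dv u,\ b(u)\big).
\]

\begin{prop}\label{nonlin}
Let $M>0$ and $0<r\le r_0$. There are $\La_0,\ep_0,C$, depending only on $M$ and $r$, such that the following holds. If $\La\ge\La_0$, $\ep\le\ep_0$, $\nu\le1$, and $G$ is real with
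\[
\|RG\|_{1,r}+\ep\|G\|_{1,r}\le M,
\]
then \eqref{NS} has a solution on $(-\infty,1/\La]$ satisfying \eqref{bd1}. Moreover \eqref{bd2} holds with $V$ in place of $U$.
\end{prop}

\begin{proof}
Write \eqref{NS} as
\begin{equation}\label{semi}
\p_tU+\ep^{-1}LU-\nu(0,\cL u)=G-N(U),
\end{equation}
where $N(U)=\si A_1(\ep\si)\,\ep\p_tU+A_0(\ep\si)\,u\cdot\na U$. By \eqref{span}, $u\cdot\na U$ is bilinear in $(u,b(u))$ and $ZU$, with analytic coefficients. Expanding $A_0$ and $A_1$, we get
\[
N(U)=\sum_{p\ge2}\ep^{p-2}N_p(V,\dots,V).
\]
Here $N_p$ is $p$-linear and contains no derivative. By \eqref{prodk}, its norm is at most $C^p$.

Define $U^1=RG$ and, for $k\ge2$,
\[
U^k=-RF^k,\qquad F^k=\sum_{p\ge2}\ep^{p-2}\sum_{k_1+\dots+k_p=k}N_p(V^{k_1},\dots,V^{k_p}).
\]
Let $r_1=r/2$, and consider the Nagumo norms
\[
a_k=\sup_{0<s<r_1}(r_1-s)^{k-1}\|V^k\|_{k,s}.
\]
Lemma \ref{alg} and the identity $\dv u^1=\ep G_0-\ep\p_t\si^1$ give $a_1\le\bar a:=CM/r$.

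For $k\ge2$, the divergence of $u^k$ is again given by the first equation. So Proposition \ref{res} and Lemma \ref{alg} give, for $s'<s<r_1$,
\[
\|V^k\|_{k,s'}\le\frac{C\|F^k\|_{k,s}}{k\La(s-s')}\le\frac{C(r_1-s)^{2-k}}{k\La(s-s')}\sum_{p\ge2}C^p\ep^{p-2}\sum_{k_1+\dots+k_p=k}a_{k_1}\cdots a_{k_p}.
\]
Choose $s-s'=(r_1-s')/k$. Since $(1-1/k)^{2-k}\le e$, we obtain
\[
a_k\le\frac C\La\sum_{p\ge2}C^p\ep^{p-2}\sum_{k_1+\dots+k_p=k}a_{k_1}\cdots a_{k_p}.
\]
Let $x=2e/r_1$ and $S_n=\sum_{k\le n}a_kx^k$. With a new constant $C$, and as long as $C\ep S_{n-1}<1$,
\[
S_n\le\bar ax+\frac{C\,S_{n-1}^2}{\La(1-C\ep S_{n-1})}.
\]
If $\La\ge8C\bar ax$ and $4C\ep\bar ax\le1$, it follows by induction that $S_n\le2\bar ax$ for all $n$. Hence
\[
\sum_ke^k\|V^k\|_{k,r_1/2}\le2\bar ax .
\]
So $U=\sum_kU^k$ converges for $t\le1/\La$ and solves \eqref{semi}. Both $V$ and $\ka\na V$ are $O(e^{\La t})$ in $L^\infty$. Applying \eqref{cauchy} $|I|$ times, with equal steps between $r_1/2$ and $r_1/4$, gives \eqref{bd2} for $V$.

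It remains to prove \eqref{bd1}. In this paragraph, bounded means $O(e^{\La t})$ in $L^\infty$. We know that $\ka\na\dv u$ and $\ka Z\na u$ are bounded. By the momentum equation, so is $\na\si+\ka\mu\curl\curl u$. The term $\ka\na d\cdot\curl\curl u$ involves only $\ka Z\na u$. Thus $\na d\cdot\na\si$ is bounded, and hence so are $\na\si$ and $\ka\curl\curl u$. Applying \eqref{dc} to $\curl u$, and then differentiating it for $u$, we see that $\ka\na^2u$ is bounded. The bound on $\sqrt\ka\,\na u$ follows by interpolation.
\end{proof}

\begin{lem}\label{diff}
Let $U,\widetilde U$ be strong solutions of \eqref{NS} with sources $G,\widetilde G$, and with $\ep\si,\ep\widetilde\si$ uniformly small. Then $D=\widetilde U-U$ satisfies
\[
\|D(t)\|\les\Big(\|D(t_0)\|+\int_{t_0}^t\|\widetilde G-G\|\Big)\exp\Big(C\int_{t_0}^t\|(\na U,\ep\p_tU,\dv\widetilde u,\ep\widetilde G)\|_\infty\Big),
\]
where $C$ depends on $\|U\|_\infty$ and $\ep\|\widetilde U\|_\infty$ only through upper bounds.
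\end{lem}

\begin{proof}
With $\widetilde A_0=A_0(\ep\widetilde\si)$, we have
\[
\widetilde A_0(\p_t+\widetilde u\cdot\na)D+\ep^{-1}LD-\nu(0,\cL(\widetilde u-u))=\widetilde G-G+O\big(|D|(|\ep\p_tU|+|\na U|)\big).
\]
The first equation of \eqref{NS} shows that $\p_t\widetilde A_0+\dv(\widetilde A_0\widetilde u)=O(|\dv\widetilde u|+\ep|\widetilde G|)$. Take the scalar product with $D$ and apply Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\ep\La\le1$, then \eqref{hypG} gives $\|G\|_{1,r'}\les M\La$ for a small $r'$ depending on $r$. By Proposition \ref{res}, $\|RG\|_{1,r'}+\ep\|G\|_{1,r'}\les M$. So Proposition \ref{nonlin} applies. Uniqueness follows from Lemma \ref{diff} with $t_0\to-\infty$.
\end{proof}

\section{The incompressible and inviscid limit}

\subsection{The acoustic modes}
We use test functions with a boundary layer, as in \cite{DGLM}. Thanks to the $L^\infty$ bounds, their errors only need to be small in $L^1$. Constants in this subsection depend on $\om$.

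\begin{lem}\label{mode}
For $\om\neq0$ there is a linear map $\Pi_\om^\ka:L^\infty\to H_\om$ such that
\[
\|(\Pi^\ka_\om-\Pi_\om)U\|\les\sqrt\ka\,\|U\|_\infty,
\]
and with the following property. If $\p_tU+\ep^{-1}LU-\nu(0,\cL u)=F$ and $u|_{\p\Om}=0$, then
\begin{equation}\label{modeq}
\frac d{dt}\Pi_\om^\ka U=\Big(\frac{i\om}\ep-\beta\cB\Big)\Pi_\om^\ka U+\Pi_\om^\ka F+O(\nu\|U\|_\infty).
\end{equation}
\end{lem}

\begin{proof}
Let $\vp\in\mathcal V_\om$, $w^0=\na\vp/(i\om)$ and $\ell=\sqrt{\ka\mu/(i\om)}$ with $\re\ell>0$. Let $s$ be the distance to $\p\Om$ and $n=-\na s$. Let $A=n\times w^0$, cut off away from $\p\Om$, and set
\[
w^b=\curl(\ell e^{-s/\ell}A)=e^{-s/\ell}(n\times A+\ell\curl A).
\]
On $\p\Om$ we have $n\times A=-w^0$ and $n\cdot\curl A=\Delta_{\p\Om}\vp/(i\om)$.

By the definition of $\mathsf K$ and the Fredholm alternative, there is $\vp^1$, depending linearly on $\vp$, such that
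\[
\Delta\vp^1+\om^2\vp^1=\om^2\mathsf K\vp,\qquad \p_n\vp^1=-\Delta_{\p\Om}\vp .
\]
Put $w^1=\na(\vp^1+\frac12\mathsf K\vp)/(i\om)$. The trace of $-(w^1+\curl A)$ is tangent to $\p\Om$. Extend it linearly to a smooth field $Y$, supported near $\p\Om$, with $Y\cdot n=0$. Set
\[
\vp^\ka=\vp+\ell\vp^1,\qquad w^\ka=w^0+w^b+\ell w^1+\ell e^{-s/\ell}Y .
\]
Then $w^\ka$ vanishes on $\p\Om$, and $(\vp^\ka,w^\ka)=(\vp,w^0)+O_{L^1}(\sqrt\ka)$. We have $\dv w^b=0$, $\ka\mu/\ell^2=i\om$ and $\|e^{-s/\ell}\|_{L^1}\les\sqrt\ka$. A direct computation gives
\[
\big(\dv w^\ka,\ \na\vp^\ka+\ka\cL w^\ka\big)=i\om(\vp^\ka,w^\ka)-\frac{i\om\ell}2\Big(\mathsf K\vp,\frac{\na\mathsf K\vp}{i\om}\Big)+O_{L^1}(\ka).
\]
Let $m_\vp(U)=\int_\Om(\si\vp^\ka+u\cdot w^\ka)$. Integration by parts produces no boundary terms, so
\[
\ep\frac d{dt}m_\vp(U)=i\om\,m_\vp(U)-\frac{i\om\ell}2m_{\mathsf K\vp}(U)+\ep\,m_\vp(F)+O(\ka\|U\|_\infty).
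\]
Define $\Pi_\om^\ka$ by $\langle\Pi_\om^\ka U,\Psi_{\bar\vp}\rangle=m_\vp(U)$ for all $\vp$. Since $i\om\ell/\ep=\beta\sqrt{i\mu\om}$, this is \eqref{modeq}.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{limit}
Let $\ep,\nu\to0$ with $\nu/\ep\to\chi\in[0,\infty]$. Let $U$ be given by Proposition \ref{nonlin} with $M,r,\La$ fixed, possibly translated in time, on an interval $[t_0,t_*]$. Suppose that $\ep\|G\|_{1,r}\to0$ and that $G$ is bounded in $L^1_tL^\infty_x$. Suppose also that
\[
\cP e^{tL/\ep}G\to H\ \text{ in }L^1_tL^2_x,\qquad \cP e^{t_0L/\ep}U(t_0)\to W_0\ \text{ in }L^2 .
\]
Then, along a subsequence, $\cP e^{tL/\ep}U$ converges in $C([t_0,t_*];L^2)$ to a solution of
\begin{equation}\label{avgH}
\p_tW+\cB_\chi W+\cP\bQ(W)=H,\qquad W(t_0)=W_0 .
\end{equation}
Moreover $(\mathrm{Id}-\cP)U\to0$ in $L^1_tL^2_x$. If $G$ is bounded in $L^\infty_{t,x}$, this convergence is uniform in time away from $t_0$.

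The velocity $v$ of $\Pi_0W$ solves the Euler equations, with datum and force the velocities of $\Pi_0W_0$ and $\Pi_0H$. On any interval starting at $t_0$ where this Euler problem has a classical solution, $v$ coincides with it, and $W$ is the unique smooth solution of \eqref{avgH}.
\end{prop}

\begin{proof}
\emph{Compactness.} The functions $U$ and $LU$ are bounded in $L^\infty$, and locally in every $C^k$ with respect to $x$. So $U(t)$ stays in a compact subset of $D(L)$. The same holds for $W^\ep=e^{tL/\ep}U$, because $L$ has pure point spectrum. It therefore suffices to study each $\Pi_\om W^\ep$.

Note that $N(U)$ is bounded in $L^\infty$. For $\om=0$, test \eqref{semi} against $(1,0)$ and against $(0,w)$, where $w\in C_c^\infty(\Om)$ is solenoidal. These vectors span a dense subspace of $H_0$. For $\om\ne0$, use Lemma \ref{mode} with $F=G-N(U)$. In both cases $\cP\Pi_\om W^\ep$ is equicontinuous up to a uniformly small error. So $\cP W^\ep\to W$ in $C([t_0,t_*];D(L))$ along a subsequence.

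If $\chi=\infty$, then $e^{-t\beta\cB}$ decays like $e^{-c_\om\beta t}$ on $(\mathrm{Id}-\cP)H_\om$. Duhamel's formula in \eqref{modeq} gives the claims on $(\mathrm{Id}-\cP)U$. In all cases,
\begin{equation}\label{strong}
U-e^{-tL/\ep}W\to0\quad\text{in }L^1_tD(L).
\end{equation}

\emph{The limit equation.} The function
\begin{equation}\label{defect}
\ep\p_tU+LU=\ka(0,\cL u)-\ep N(U)+\ep G
\end{equation}
is bounded, and it tends to zero locally uniformly in $\Om$. Hence $N(U)-Q(U)\to0$ in $L^\infty_tL^2_x$. For smooth $\Psi$, an integration by parts shows that $\langle Q(U),\Psi\rangle$ is a bounded quadratic form on $D(L)$. This is how $\bQ$ is understood. By \eqref{strong} we may replace $U$ by $e^{-tL/\ep}W$ in this form. The map $\tau\mapsto e^{-\tau L}W(t)$ is almost periodic in $D(L)$, and $W$ is continuous in $t$. Averaging in \eqref{modeq}, and in the equation for $\Pi_0U$, gives \eqref{avgH}.

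\emph{Regularity.} Fix $t$. Along a further subsequence, $(\ep\p_t)^jU(t)\to U_j$ in $L^2$ for all $j$. The velocity of $U_j$ has zero normal trace, because $(\ep\p_t)^j\dv u$ is bounded. Differentiating \eqref{defect} gives $U_{j+1}=-LU_j$. Thus $U_*=\lim U(t)$ is bounded in every $D(L^k)$. So is $W(t)$, since $\|\Pi_\om W(t)\|\le\|\Pi_\om U_*\|$.

By elliptic regularity, $(\mathrm{Id}-\Pi_0)e^{-\tau L}W$ and $(\mathrm{Id}-\Pi_0)U_*$ are bounded in every Sobolev space. Since $\Pi_0W(t)=\Pi_0U_*$, the functions $v$, $Zv$ and $v\cdot\na d/d$ are bounded.

\emph{Identification.} Write $e^{-\tau L}W=(\si,v+\na\psi)$. Then $Q=u\cdot\na U+\si A_1(0)\p_\tau U$ on this function. In the velocity component, $\na\psi\cdot\na\na\psi$ and $\si\na\si$ are gradients, and the cross terms have zero mean in $\tau$. The space integral of the first component is a $\tau$-derivative. Hence $\Pi_0\bQ(W)=(0,\mathbb P(v\cdot\na v))$, and $v$ solves the Euler equations.

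Let $v^E$ be a classical solution with the same data, and let $w=v-v^E$. By \eqref{span}, $v\cdot\na w$ is bounded. A cut-off near $\p\Om$ gives $\int(v\cdot\na w)\cdot w=0$. The usual energy estimate then yields $w=0$.

Finally, let $W,W'$ be two smooth solutions of \eqref{avgH}, and let $\mathcal D=e^{-\tau L}(W-W')$. The difference of the quadratic terms is
\[
u\cdot\na\mathcal D+\si A_1(0)\p_\tau\mathcal D+O(|\mathcal D|).
\]
Multiply by $\mathcal D$, integrate by parts in $x$ and $\tau$, and average. The result is $O(\|W-W'\|^2)$. Since $\re\cB_\chi\ge0$, Gr\"onwall's lemma gives $W=W'$.
\end{proof}

We have $A_1(0)=\operatorname{diag}(g_1'(0),1,1,1)$. So, for $U=e^{-\tau L}W$,
\[
\langle Q(U),U\rangle=\p_\tau\int_\Om\Big(\frac{1+2g_1'(0)}6\,\si^3+\frac12\si|u|^2\Big).
\]
This proves the identity $\langle\bQ(W),W\rangle=0$ used in the introduction.

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

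\subsection{The resolvent near an acoustic frequency}
When $\beta$ is large, a force of size $\beta$ is needed to produce sound of size one. We therefore need a sharper resolvent bound near resonance.

\begin{lem}\label{near}
Let $\Psi\in H_\om$ be analytic on $\overline\Om$, with $\cB\Psi=\gamma\Psi$, and let $\xi=\la-i\om/\ep$. There is $c>0$ such that, if $\ep\le c$, $\re\la\ge1/c$ and $\ep|\xi|\le c$, then
\[
|\la|^{-1}+\|R(\la)\Psi\|\les(|\xi|+\beta|\gamma|)^{-1}.
\]
\end{lem}

\begin{proof}
Let $U=R(\la)\Psi$. Suppose first that $\om=0$, so that $\gamma=0$ and $\xi=\la$. We use \eqref{def} at $\theta=0$. The mean of $\si$ is $O(1/|\la|)$. By \eqref{necas} and \eqref{eqp},
\[
\|\si\|\les|\la|^{-1}+|z|\|u\|+\ka\|\na u\|\les|\la|^{-1}+|z|^{1/2}\|\si\| .
\]
For small $|z|$ this gives $\|\si\|\les1/|\la|$, and we conclude by \eqref{eqp}.

Now let $\om\ne0$. Then $|\la|^{-1}\les\ep\les(|\xi|+\beta|\gamma|)^{-1}$. Proposition \ref{res} gives $|U|_z\les\|U\|+\ep$. We claim that, for $c$ small,
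\[
\|U\|\les\|\Pi_\om U\|+\ep .
\]
Otherwise there is a sequence with $z\to i\om$, $\ep\to0$ and $(\|\Pi_\om U\|+\ep)/\|U\|\to0$. The functions $U/\|U\|$ are bounded in $L^\infty\cap H^m_{co}$, hence precompact in $L^2$. A limit point has norm one, belongs to $H_\om$ and is orthogonal to $H_\om$. This is impossible.

Lemma \ref{mode}, applied to $e^{\la t}U$, gives
\[
(\xi+\beta\cB)\Pi_\om^\ka U=\Psi+O(\sqrt\ka+\nu\|U\|_\infty).
\]
The operator $\cB$ is normal on $H_\om$, and its nonzero eigenvalues have argument $\pm\pi/4$. Also $\re\xi>0$. Hence
\[
\|U\|\les\frac1{|\xi|+\beta|\gamma|}+\frac{\sqrt\ka}{|\xi|}+\ep+\Big(\sqrt\ka+\frac1{|\xi|}\Big)\|U\| .
\]
We absorb the last term. Since $\beta\sqrt\ka=\nu\le|\xi|$, the second term is controlled by the first.
\end{proof}

\subsection{Construction of the data}
Decompose $U_0=\sum_j\Psi_j$ along the joint eigenspaces of $L$ and $\cB$, with $\Psi_j\in H_{\om_j}$ and $\cB\Psi_j=\gamma_j\Psi_j$. The sum is finite and each $\Psi_j$ is analytic. Let $\eta$ be a smooth real function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. For $\La$ large, to be chosen below, set $\La_j=\La+\beta|\gamma_j|$ and
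\begin{gather*}
W^a(t)=\sum_j\eta(\La_jt)\,e^{-\beta\gamma_jt}\,\Psi_j,\\
G^a=\p_tW^a+\beta\cB W^a+\mathbf 1_{t<0}\,\bQ(W^a).
\end{gather*}

As a bilinear form, $\bQ(\Psi_j,\Psi_k)=\Pi_{\om_j+\om_k}Q(\Psi_j,\Psi_k)$, and this function is analytic on $\overline\Om$. Thus $G^a=\sum_la_l(t)\Psi_l$ is a finite sum of fixed analytic joint eigenvectors. The coefficients $a_l$ are supported in $[-1/\La,0]$ and are of two types. We denote their Laplace transforms by $\widehat a_l$ and take $\re\xi=\La$.
\begin{itemize}
\item[(I)] $a_l=\La_l\,\eta'(\La_lt)e^{-\beta\gamma_lt}$. Then $|\widehat a_l(\xi)|\les(1+|\xi|/\La_l)^{-3}$.
\item[(II)] $a_l$ has total variation $O(1)$. Then $|\widehat a_l(\xi)|\les1/|\xi|$.
\end{itemize}
The constants are independent of $\La$.

Let $k(s)=\exp(s-e^s)$. Its Laplace transform is $\int e^{-zs}k(s)\,ds=\Gamma(1-z)$ for $\re z<1$. Define the real source
\[
G(t)=\sum_l\frac{\Psi_l}{\Gamma(1-i\om_l)}\int_{\mathbb R}k(s)\,a_l(t-\ep s)\,e^{i\om_l(t/\ep-s)}\,ds .
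\]
It is bounded in $L^1_tL^\infty_x$. The total variation of $a_l$ is $O(\La+\beta)$, and $\int_S^\infty k=\exp(-e^S)$. Therefore
\begin{equation}\label{Gprop}
\|e^{tL/\ep}G-G^a\|_{L^1_tL^2_x}\les\ep\La+\sqrt\ka,\qquad \|G(t)\|_\infty\les(\La+\beta)\exp(-e^{t/\ep}).
\end{equation}

Suppose that $\ep\le\La^{-2}$. Fix $r\le r_0$ small, depending on the $\Psi_l$. On the line $\la=\La+i\tau$, Stirling's formula gives $|\Gamma(1-z)|e^{r|z|}\jz^m\les e^{-|z|/4}$. With $\xi_l=\la-i\om_l/\ep$, Proposition \ref{res} yields
\[
\|RG\|_{1,r}\les\sum_l\int|\widehat a_l(\xi_l)|\,e^{-|z|/4}\big(|\la|^{-1}+\|R(\la)\Psi_l\|\big)\,d\tau .
\]
Where $\ep|\xi_l|\le c$, we use Lemma \ref{near}. The integrand is $\les\La_l^{-1}(1+|\xi_l|/\La_l)^{-3}$ for type (I), and $\les|\xi_l|^{-2}$ for type (II). Both have bounded integrals.

Where $\ep|\xi_l|>c$, we have $|\widehat a_l|\les\ep$, because $\ep\La_l\les\sqrt\ep$. There we use $\|R(\la)\|\le1$ and $\int\ep e^{-|z|/4}d\tau\les1$. In the same way,
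\[
\ep\|G\|_{1,r}\les\sqrt\ep+\ep\log(1/\ep).
\]
Thus $\|RG\|_{1,r}+\ep\|G\|_{1,r}\le M$, where $M$ depends on $U_0$ but \emph{not on $\La$}. We now fix $\La$ so large that Proposition \ref{nonlin} applies, and we call the solution $U^*$.

Choose $\tau_1\in[14\log(1/\ka),15\log(1/\ka)]$ minimizing $\|e^{-\tau_1L}U_0-U_0\|$. By almost periodicity, this minimum tends to zero with $\ka$. Let $t_1=\ep\tau_1$. If the constant $c$ in Theorem \ref{thm2} is small, then $t_1\le1/(2\La)$. We set
\[
U_0^{\ep,\nu}=U^*(t_1).
\]
We take $T\le1/(2\La)$ smaller than the lifespan of the classical solution of \eqref{Euler} with datum $\mathbb Pu_0$.

\subsection{Convergence of the data}
We prove part (1) of Theorem \ref{thm2}. We may assume that $\nu/\ep\to\chi\in[0,\infty]$. Note that $t_1\to0$ and $\beta t_1\les\sqrt\ka\log(1/\ka)\to0$.

Let $t_0=-2/\La$. Since $k(s)\le e^s$, we have $\int_{-\infty}^{t_0}\|G\|\to0$. Comparing $U^*$ with the zero solution in Lemma \ref{diff} gives $U^*(t_0)\to0$.

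The function $\cP W^a$ converges to a smooth function $W^b$, with $W^b(t_0)=0$ and $W^b(0)=\cP U_0$. If $\chi=\infty$, then $(\mathrm{Id}-\cP)W^a\to0$ boundedly for $t<0$. Hence, in all cases,
\[
\cP G^a\to H:=\p_tW^b+\cB_\chi W^b+\mathbf 1_{t<0}\cP\bQ(W^b)\quad\text{in }L^1_tL^2_x .
\]
By \eqref{Gprop}, Proposition \ref{limit} applies on $[t_0,1/\La]$. On $[t_0,0]$, $W^b$ is a smooth solution of the limit problem, so it equals the limit. Therefore $\cP e^{t_1L/\ep}U^*(t_1)\to\cP U_0$.

If $\chi=\infty$, we must also treat the damped modes. For $\om\neq0$ let
\[
X=(\mathrm{Id}-\cP)\big(e^{-i\om t/\ep}\Pi_\om^\ka U^*-\Pi_\om W^a\big).
\]
By \eqref{modeq} and \eqref{Gprop}, $X'+\beta\cB X$ is the sum of a bounded term and a term tending to zero in $L^1_t$. Also $X(t_0)\to0$ and $\beta\to\infty$. So $X\to0$ uniformly. Moreover $W^a(t_1)\to U_0$, because $\beta t_1\to0$.

Since $U^*(t_1)$ stays in a compact subset of $L^2$, we conclude in all cases that $e^{\tau_1L}U^*(t_1)\to U_0$. By the choice of $\tau_1$, $U_0^{\ep,\nu}\to U_0$.

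\subsection{Removal of the force}
Let $U^\sharp(t)=U^*(t+t_1)$ for $t\in[0,T]$. By \eqref{Gprop}, its source is at most $\exp(-\ka^{-13})$ in $L^\infty$, if $c$ is small.

Let $U$ be the unforced strong solution with datum as in Theorem \ref{thm2}(2), given by (S1) in the appendix. Consider the maximal interval in $[0,T]$ on which it exists and satisfies
\begin{equation}\label{boot}
\|\si-\si^\sharp\|_\infty+\|u-u^\sharp\|_{W^{1,\infty}}\le1 .
\end{equation}
On this interval, Lemma \ref{diff} and \eqref{bd1} give
\begin{equation}\label{low}
\|U-U^\sharp\|\les\exp\big(-\ka^{-13}+C\ka^{-1/2}\big).
\end{equation}

We next need a crude bound on higher norms. Let $y(t)=\|\na\si(t)\|_{L^6}$ and write
\[
\p_tu-\nu\cL u=(1-\rho)\p_tu-\rho\,u\cdot\na u-\na\si/\ep .
\]
Since $|1-\rho|\les\ep$, the first term on the right is absorbed in the maximal regularity estimate (S2). This gives
\[
\|\p_tu\|_{L^6_{t,x}}+\nu\|u\|_{L^6_tW^{2,6}}+\nu^{5/6}\|u\|_{L^\infty_tW^{5/3,6}}\les\ka^{-1}+\ep^{-1}\|y\|_{L^6(0,t)} .
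\]
Differentiating the equation $\p_t\si+u\cdot\na\si=-\dv u/(\ep g_1(\ep\si))$ gives
\[
y(t)\les1+\ka^{-1/2}\int_0^ty+\ep^{-1}\|u\|_{L^6_tW^{2,6}}\les\ka^{-2}\big(1+\|y\|_{L^6(0,t)}\big).
\]
Apply Gr\"onwall's lemma to $y^6$. It follows that $U(t)$ is bounded by $\exp(C\ka^{-12})$ in $W^{1,6}\times W^{5/3,6}$, and hence in $C^{1/2}\times C^{1,1/6}$. By \eqref{bd1}, $U^\sharp$ obeys the same H\"older bound. Interpolating with \eqref{low}, we find for some $\alpha>0$
\[
\|\si-\si^\sharp\|_\infty+\|u-u^\sharp\|_{W^{1,\infty}}\les\exp\big(-\alpha\ka^{-13}+C\ka^{-12}\big).
\]
For $c$ small this strictly improves \eqref{boot}. By (S1), the solution therefore exists on $[0,T]$. The bounds of Theorem \ref{thm2}(2) follow from \eqref{bd1} and \eqref{bd2} for $U^\sharp$. This proves Theorem \ref{thm2}.

To prove Theorem \ref{thm3}, apply Proposition \ref{limit} to $U^\sharp$ on $[0,T]$, with $H=0$ and $W_0=\cP U_0$. By \eqref{low}, $U$ has the same limits. By uniqueness, the whole sequence converges. Finally, $\mathsf K\vp=0$ if and only if $\na\vp$ vanishes on $\p\Om$, which gives the last assertion. \qed

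\section{Appendix}

\subsection*{Conormal calculus}
For every vector field $Y$, with $b=Y\cdot\na d/d$, the double cross product formula gives
\begin{equation}\label{span}
(d^2+|\na d|^2)\,Y\cdot\na=\sum_{i=1}^3(dY_i+b\,\p_id)Z_i+\sum_{i=1}^3(\na d\times Y)_iZ_{3+i}.
\end{equation}
The factor on the left is positive on $\overline\Om$. In the same way, $(d^2+|\na d|^2)\p_i-\p_id\,(\na d\cdot\na)$ is a combination of the fields $Z$ with analytic coefficients. Consequently,
\begin{equation}\label{dn}
\na(u\cdot\na d)\ \text{ is a combination of }\dv u,\ Zu,\ u\ \text{ with analytic coefficients.}
\end{equation}
If $E$ is close to the identity, the map $X\mapsto(\na d\times X,\na d\cdot E^{-1}X)$ is injective near $\p\Om$. Hence
\begin{equation}\label{dc}
\na w\ \text{ is a combination of }\curl w,\ \dv(E^{-1}w),\ Zw,\ w\ \text{ with smooth coefficients.}
\end{equation}

We use the following standard inequalities; see \cite{Gues,MR} for the first three and \cite[Ch.~IV]{BF} for the last two. Here $\bar f$ is the mean of $f$.
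\begin{gather}
\|f\|_\infty\les\|f\|_{H^2_{co}}+\|\na f\|_{H^2_{co}},\label{emb}\\
\|fg\|_{H^m_{co}}\les\|f\|_\infty\|g\|_{H^m_{co}}+\|g\|_\infty\|f\|_{H^m_{co}},\qquad \|f\|_{H^k_{co}}\les\|f\|^{1-k/m}\|f\|_{H^m_{co}}^{k/m},\label{GN}\\
\|f\|\les\|\na f\|_{-1}+\|f\|_{-1},\qquad \|f-\bar f\|\les\|\na f\|_{-1}.\label{necas}
\end{gather}

\begin{proof}[Proof of Lemma \ref{alg}]
By interpolation,
\[
|f|_z\approx\jz^m\|f\|+\|f\|_{H^m_{co}}+\|f\|_\infty+\ka\|\na f\|_\infty .
\]
With \eqref{GN} and $\langle z+z'\rangle^m\les\jz^m+\langle z'\rangle^m$, this gives $|fg|_{z+z'}\les|f|_z|g|_{z'}$. The exponential weight is submultiplicative in $z$, so \eqref{prod} follows.

The bound on $\jz[f]_{r',z}$ in \eqref{cauchy} is immediate. The pull-back of $Z$ by $\Phi_\theta$ is tangent to $\p\Om$. So $(Zf)_\theta$ is a combination of the $\p_{\theta_j}f_\theta$ with smooth coefficients, holomorphic in $\theta$. Apply Cauchy's formula on circles of radius $(r-r')/K$. For $\theta'$ on such a circle around $\theta$ we have $r-K|\theta'|\ge r'-K|\theta|$. This proves \eqref{cauchy}.

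Let $\phi=(u\cdot\na d)_\theta$, which vanishes on $\p\Om$. By \eqref{dn} and the chain rule, $|\na\phi|_z\les|(u,Zu,\dv u)_\theta|_z$. The function $d_\theta/d$ is smooth and close to $1$. Near $\p\Om$,
\[
\frac{\phi(y,s)}s=\int_0^1(\p_s\phi)(y,ts)\,dt .
\]
This average is bounded on $L^2$, $L^\infty$ and $W^{1,\infty}$, and it commutes with $\p_y$ and $s\p_s$. Hence $|\phi/d_\theta|_z\les|\phi|_z+|\na\phi|_z$, which proves \eqref{hardy}.
\end{proof}

\subsection*{Classical results}
Solutions of the Dirichlet and Neumann problems with analytic data are analytic on $\overline\Om$ \cite{Mor}. This applies to $d$, to the eigenfunctions, and to the Leray projection of an analytic field. The Euler equations have a local classical solution for smooth data \cite{Tem}. We also use two results from \cite{Sol,Dan}.

\smallskip
\noindent(S1) Fix $\ep$ and $\nu$. Let $\rho_0\in W^{1,6}$ be close to $1$ in $L^\infty$, and let $u_0\in W^{5/3,6}$ vanish on $\p\Om$. Then \eqref{CNS} has a unique local solution with
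\[
\rho\in C_tW^{1,6},\qquad u\in W^{1,6}_tL^6\cap L^6_tW^{2,6}\subset C_tW^{5/3,6}.
\]
The existence time is bounded below in terms of the norms of the data. This is what we call a strong solution.

\smallskip
\noindent(S2) If $\p_tu-\nu\cL u=f$ and $u|_{\p\Om}=0$, then on any interval $(0,t)$
\[
\|\p_tu\|_{L^6_{t,x}}+\nu\|u\|_{L^6_tW^{2,6}}+\nu^{5/6}\|u\|_{L^\infty_tW^{5/3,6}}\les\|f\|_{L^6_{t,x}}+\nu^{5/6}\|u(0)\|_{W^{5/3,6}} .
\]
The constant is independent of $t$. It is independent of $\nu$ by rescaling time.

\end{document}
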